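\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ind}{\mathbf{1}}

\title[A short proof for penalized GW processes]{A short proof of the
penalization theorem for Galton-Watson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abraham and Debs on a super-critical
Galton-Watson process penalized by $\binom{Z_n}{p}e^{-aZ_n/\mu^n}$. The
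penalized measures converge in total variation to the original one biased by
$W^pe^{-aW}$, where $W=\lim Z_n/\mu^n$. The multinomial formula then gives the
limiting martingale, and one telescoping product gives the multi-type tree with
$p$ spines. We also give short proofs of their limits for the weight
$\binom{Z_n}{p}s^{Z_n}$ with $s$ fixed. The assumption of a $p$-th moment is
used only when $a=0$ or $s=1$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Galton-Watson process (GW) $(Z_n)_{n\ge0}$ with $Z_0=1$, whose
offspring distribution $q$ has generating function $f$ and finite mean $\mu$.
Write $\kappa$ for its extinction probability and $\F_n$ for the $\sigma$-field
of its genealogical tree up to generation $n$. Any nonnegative martingale with
mean 1 can be used as a density to modify the law of this tree. The best known
example is $Z_n/\mu^n$, which produces the size-biased tree and its infinite
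spine, see \cite{Ke,LPP}.

Penalization, due to Roynette, Vallois and Yor \cite{RVY}, is a way of finding
such martingales. One chooses a weight $\varphi(n,x)$ and looks for
$(M_n)_{n\ge0}$ such that
\begin{equation}\label{eq:limit}
\forall n\in\N,\ \forall\Lambda_n\in\F_n,\qquad
\lim_{N\to+\infty}
\frac{\E[\ind_{\Lambda_n}\varphi(N,Z_N)]}{\E[\varphi(N,Z_N)]}
=\E[\ind_{\Lambda_n}M_n].
\end{equation}
Abraham and Debs \cite{AD} solved this problem for two families of weights built
on the Hilbert polynomials $H_p(x)=\binom xp$, $p\in\N$.
\begin{itemize}
\item {\sl The weight $H_p(x)s^x$}, with $s<1$ or with $s=\mu=1$. The limit is
a classical martingale (Theorems 3.3, 3.5 and 3.8 of \cite{AD}).
\item {\sl The weight $H_p(x)e^{-ax/\mu^n}$}, with $\mu>1$ and $a\ge0$. The
limit is a new martingale, and the corresponding tree is an inhomogeneous
multi-type GW tree with $p$ distinguished spines. This is their main result
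(Theorems 4.2 and 4.9 of \cite{AD}).
\end{itemize}
In \cite{AD}, the new martingale is computed with Fa\`a di Bruno's formula. The
tree is then identified by a double induction, on $p$ and on the height, which
relies on two combinatorial identities (Lemmas 4.1 and 6.1 there).

We avoid these computations by passing to the limit before conditioning on
$\F_n$. Once divided by $\mu^{pN}$, the weight converges in $L^1$ to $g_p(W)$,
where $W=\lim Z_N/\mu^N$ and
\[
g_\ell(x)=\frac{x^\ell}{\ell!}\,e^{-ax}.
\]
So the limiting measure has a density proportional to $g_p(W)$. Now $W$ is a sum
of independent contributions, one for each node of generation $n$, and the
multinomial formula reads
\begin{equation}\label{eq:multinomial}
g_\ell(x_1+\cdots+x_k)=\sum_{\ell_1+\cdots+\ell_k=\ell}\ \prod_{j=1}^k
g_{\ell_j}(x_j).
\end{equation}
This gives the martingale, see Theorem \ref{thm:martingale}. It also gives the
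tree, because the exponents $\ell_j$ are the types of the nodes: each term of
the martingale corresponds to exactly one assignment of types, see Theorem
\ref{thm:tree}. Besides the branching property, we use only two classical facts
about $W$: the Kesten-Stigum theorem and, for $a=0$, the finiteness of
$\E[W^p]$, which we prove. The conclusion is slightly stronger than in
\cite{AD}. The convergence holds in total variation for the whole tree, and for
$a>0$ the $L\log L$ condition is enough for every $p$.

The classical limits have short proofs too. In \cite{AD} they come from
equivalents for the successive derivatives of the iterates of $f$, established
separately in the Schr\"oder, B\"ottcher and critical cases. We replace these by
the inequality $H_p(x+y)\ge H_p(x)+H_p(y)$, for $p\ge1$ and $x,y\in\N$, and by
crude bounds, see Theorems \ref{thm:q0>0} and \ref{thm:q0=0}.

Several of these ideas come from earlier work. Computing the joint law of a tree
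and a spine, then summing over the spine, is the method of Lyons, Pemantle and
Peres \cite{LPP}, and our proof of Theorem \ref{thm:tree} reduces to theirs for
$p=1$ and $a=0$. The trees obtained for $p=0$ appear in Abraham and Delmas
\cite{ADe}, who also study the tree conditioned on $W$. Changes of measure with
several spines are developed in \cite{HR,HJR}, and Harris, Johnston and Pardo
\cite{HJP} use the weight $H_p(x)s^x$ at a finite horizon in continuous time.
For $a>0$, $a^\ell g_\ell(x)$ is a Poisson probability, so
\eqref{eq:multinomial} expresses the compatibility of Poisson sampling with
branching, which Johnston and Lambert \cite{JL} exploit. The closest argument we
know is that of Abraham, Boulal and Debs \cite{ABD}. They penalize a
sub-critical marked tree by a power of its number of marks, and describe the
result by a multinomial expansion and an induction on the height; for the
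super-critical tree they refer to \cite{AD}. Finally, Lemmas \ref{lem:lower} and
\ref{lem:ratio} adapt to $s>0$ the classical monotone ratio lemma for
$\P(Z_m=p)/\P(Z_m=1)$, see \cite{Pa} and \cite[Section I.7]{AN}.

Section \ref{sec:notations} fixes the notation and Section \ref{sec:classical}
deals with the classical limits. The main result is proved in Section
\ref{sec:main}, which can be read without Section \ref{sec:classical}. Section
\ref{sec:sub} transfers the results to the sub-critical case, and the appendix
contains the lemma on moments.

\section{Notations}\label{sec:notations}

We write $\N=\{0,1,\ldots\}$ and $0^0=1$. Unless otherwise stated, a sum over
$\ell_1+\cdots+\ell_k=\ell$ runs over $(\ell_1,\ldots,\ell_k)\in\N^k$. Empty
products equal 1, so that \eqref{eq:multinomial} also holds for $k=0$, both
sides being $\ind_{\ell=0}$.

\subsection{Discrete trees}

A tree $\bt$ is a set of finite words of positive integers which contains the
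empty word $\partial$ (the root) and the prefixes of all its elements, and in
which the children of each node $u$ are the words $uj$, $1\le j\le k_u$, for
some $k_u\in\N$. The height $|u|$ of a node is its length. We set
$r_n(\bt)=\{u\in\bt,\ |u|\le n\}$ and call $\T^{(n)}$ the countable set of trees
such that $r_n(\bt)=\bt$. The law of a random tree $\tau$ is determined by the
laws of the $r_n(\tau)$, $n\in\N$.

\subsection{Galton-Watson trees}

Under $\P$, the tree $\tau$ is a GW tree with offspring distribution
$q=(q_k,k\in\N)$:
\begin{equation}\label{eq:GW}
\forall\bt\in\T^{(n)},\qquad
\P(r_n(\tau)=\bt)=\prod_{u\in\bt,\ |u|<n}q_{k_u}.
\end{equation}
We assume that $\mu<+\infty$ and leave aside the trivial case $q_1=1$. We set
$\F_n=\sigma(r_n(\tau))$. The number $Z_n$ of nodes at height $n$ has generating
function $f_n$, the $n$-th iterate of $f$. The extinction probability $\kappa$
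is the least fixed point of $f$ in $[0,1]$, and $f_n(s)\to\kappa$ for
$s\in[0,1)$. We have $\kappa<1$ if and only if $\mu>1$, and $\kappa>0$ if and
only if $q_0>0$, see \cite[Chapter I]{AN}.

Suppose that $\mu>1$. The martingale $W_n=Z_n/\mu^n$ converges a.s.\ to a limit
$W$, and we set $\phi(x)=\E[e^{-xW}]$. Applying this convergence to the subtrees
rooted at height $n$ gives
\begin{equation}\label{eq:branching}
W=\mu^{-n}\bigl(W^{(1)}+\cdots+W^{(Z_n)}\bigr),
\end{equation}
where, given $\F_n$, the $W^{(j)}$ are independent copies of $W$. The
Kesten-Stigum theorem (see \cite{LPP}) states that $\E[W]=1$ under the $L\log L$
condition $\sum_{k\ge1}q_k\,k\log k<+\infty$, and that $W=0$ a.s.\ otherwise. In
the first case $W_n\to W$ in $L^1$, hence $W_n=\E[W|\F_n]$.

\section{Classical limiting martingales}\label{sec:classical}

Here the weight is $\varphi(n,x)=H_p(x)s^x$ with $p\in\N$. We assume either that
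$s\in[0,1)$, or that $s=\mu=1$ and $q$ has a moment of order $p$. We set
\[
s_m=f_m(s),\qquad h_m=\E[H_p(Z_m)s^{Z_m}]=\frac{s^p}{p!}f_m^{(p)}(s),
\]
so that $s_m\to\kappa$. For \eqref{eq:limit} to make sense, $h_m$ must be
positive for all large $m$. We assume this, and consider only such $m$. When
$p\ge1$, it forces $s>0$ and $f'>0$ on $(0,1]$.

\subsection{A lower bound for the conditional expectation}

For $N=n+m$, the ratio in \eqref{eq:limit} is $\E[\ind_{\Lambda_n}D_{n,m}]$,
where
\[
D_{n,m}=\frac1{h_{n+m}}\,\E\bigl[H_p(Z_{n+m})s^{Z_{n+m}}\bigm|\F_n\bigr]
\]
is nonnegative with mean 1.

\begin{lem}\label{lem:lower}
Let $p\ge1$ and $\rho_m=h_m/f_m'(s)$. The sequence $(\rho_m)$ is non-decreasing,
and
\begin{equation}\label{eq:lower}
D_{n,m}\ge\frac{Z_ns_m^{Z_n-1}}{f_n'(s_m)}\,\frac{\rho_m}{\rho_{n+m}}.
\end{equation}
\end{lem}

\begin{proof}
Given $\F_n$, $Z_{n+m}$ is a sum of $Z_n$ independent copies of $Z_m$. Counting
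subsets of size $p$ shows that $H_p(\sum_jx_j)\ge\sum_jH_p(x_j)$ for $x_j\in\N$.
Hence $h_{n+m}D_{n,m}\ge Z_ns_m^{Z_n-1}h_m$. This is \eqref{eq:lower}, because
$f_{n+m}'(s)=f_n'(s_m)f_m'(s)$. Taking expectations in \eqref{eq:lower} gives
$1\ge\rho_m/\rho_{n+m}$.
\end{proof}

\subsection{The limiting martingale when $q_0>0$}

\begin{lem}\label{lem:ratio}
If $p\ge1$ and $q_0>0$, then $\rho_m/\rho_{n+m}\to1$ as $m\to+\infty$, for every
$n\in\N$.
\end{lem}

\begin{proof}
If $s=\mu=1$, then $\rho_m=\E[H_p(Z_m)]$ is a non-zero polynomial in $m$ by
Lemma \ref{lem:moments}, and the result follows.

Let $s<1$. By monotonicity, it is enough to show that $(\rho_m)$ is bounded. All
the derivatives of $f_m$ are nonnegative, so Taylor's formula gives
\[
\frac{(t-s)^{p-1}}{(p-1)!}f_m^{(p)}(s)\le f_m'(t)\qquad\text{for }s<t<1.
\]
We therefore need only one $t\in(s,1)$ for which $f_m'(t)/f_m'(s)$ is bounded.

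If $s<\kappa$, take $t=f(s)\in(s,\kappa)$. Differentiating
$f_m\circ f=f\circ f_m$ at $s$ gives
$f_m'(t)/f_m'(s)=f'(s_m)/f'(s)\le\mu/f'(s)$.

If $s\ge\kappa$, take any $t\in(s,1)$. By convexity,
$0\le f_j(t)-\kappa\le c^j$ with $c=(f(t)-\kappa)/(t-\kappa)<1$. Since
$\kappa>0$, the function $\log f'$ is Lipschitz on $[\kappa,t]$, with constant
$L$ say. Then
\[
\frac{f_m'(t)}{f_m'(s)}\le\frac{f_m'(t)}{f_m'(\kappa)}
=\prod_{j=0}^{m-1}\frac{f'(f_j(t))}{f'(\kappa)}\le e^{L/(1-c)}.\qedhere
\]
\end{proof}

\begin{theo}\label{thm:q0>0}
If $q_0>0$, which is always the case when $\mu\le1$, then \eqref{eq:limit} holds
with
\[
M_n=\begin{cases}
\kappa^{Z_n-1}&\text{if }p=0,\\
Z_n\kappa^{Z_n-1}/f'(\kappa)^n&\text{if }p\ge1.
\end{cases}
\]
\end{theo}

\begin{proof}
We have $\E[M_n]=1$, since $f_n(\kappa)=\kappa$ and
$f_n'(\kappa)=f'(\kappa)^n$. Moreover $\liminf_mD_{n,m}\ge M_n$. This follows
from $D_{n,m}=s_m^{Z_n}/s_{n+m}$ if $p=0$, and from the two lemmas if $p\ge1$.
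As $D_{n,m}$ and $M_n$ have the same mean, dominated convergence yields
\[
\E|M_n-D_{n,m}|=2\,\E\bigl[(M_n-D_{n,m})^+\bigr]\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{The limiting martingale when $q_0=0$}

\begin{theo}\label{thm:q0=0}
Suppose that $\fa=\min\{k,\ q_k>0\}$ is positive and that $s\in(0,1)$. Then
\eqref{eq:limit} holds with
\[
M_n=q_\fa^{-(1+\fa+\cdots+\fa^{n-1})}\ind_{Z_n=\fa^n}.
\]
\end{theo}

\begin{proof}
Let $d=\fa^n$. A.s.\ $Z_n\ge d$, with equality only when $r_n(\tau)$ is the
regular $\fa$-ary tree, so $M_n=\ind_{Z_n=d}/\P(Z_n=d)$. Since $D_{n,m}$ is a
function of $Z_n$ with mean 1, we only have to show that
$\E[D_{n,m}\ind_{Z_n>d}]\to0$.

Let $Y_1,Y_2,\ldots$ be i.i.d.\ with $\P(Y_1=y)=s^y\P(Z_m=y)/s_m$, and set
$b_m(k)=\E[H_p(Y_1+\cdots+Y_k)]$. By the branching property,
\[
h_{n+m}D_{n,m}=s_m^{Z_n}\,b_m(Z_n),\qquad\text{hence}\qquad
h_{n+m}\ge\P(Z_n=d)\,s_m^d\,b_m(1).
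\]
The quantity $b_m(1)=h_m/s_m$ is bounded away from 0 for large $m$. Indeed it
equals 1 if $p=0$. If $p\ge1$, it is at least $\rho_m$, because $f_m(0)=0$ and
convexity give $s_m\le f_m'(s)$, and $(\rho_m)$ is non-decreasing. As
$y^p/(1+H_p(y))$ is bounded on $\N$, there is thus a constant $C$ such that, for
all $k\ge1$ and all large $m$,
\[
b_m(k)\le\E[(Y_1+\cdots+Y_k)^p]\le k^p\,\E[Y_1^p]\le Ck^p\,b_m(1).
\]
Therefore $D_{n,m}\le CZ_n^ps_m^{Z_n-d}/\P(Z_n=d)$. Since $s_m\to0$, this tends
to 0 uniformly on $\{Z_n>d\}$.
\end{proof}

\section{The super-critical case when $s\to1$}\label{sec:main}

We fix $p\in\N$ and $a\ge0$, and take the weight
\[
\varphi_p(n,x)=H_p(x)e^{-ax/\mu^n}.
\]
Our assumption is:
\begin{equation}\label{eq:H}\tag{H}
\begin{gathered}
\mu>1\text{ and $q$ satisfies the $L\log L$ condition;}\\
\text{if $a=0$, then $q$ has a moment of order $p$.}
\end{gathered}
\end{equation}
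The $p$-th moment is required for every $a$ in \cite{AD}. It implies the
$L\log L$ condition when $p\ge2$; for $p\le1$, see Remark \ref{rem:LlogL}.

\subsection{The limiting martingale}

For $0\le\ell\le p$ and $n\in\N$, we set
\begin{equation}\label{eq:w}
w_\ell(n)=\E\bigl[g_\ell(W/\mu^n)\bigr]
=\frac{(-1)^\ell}{\mu^{\ell n}}\,\frac{\phi^{(\ell)}(a/\mu^n)}{\ell!}.
\end{equation}
These numbers are positive since $\P(W>0)>0$. They are finite because $g_\ell$
is bounded if $a>0$, and by Lemma \ref{lem:moments} if $a=0$. For independent
copies $W^{(1)},\ldots,W^{(k)}$ of $W$, Formula \eqref{eq:multinomial} gives
\begin{equation}\label{eq:key}
\E\left[g_\ell\left(\frac{W^{(1)}+\cdots+W^{(k)}}{\mu^n}\right)\right]
=\sum_{\ell_1+\cdots+\ell_k=\ell}\ \prod_{j=1}^kw_{\ell_j}(n).
\end{equation}

\begin{theo}\label{thm:martingale}
Under \eqref{eq:H}, we have
\[
\frac{\varphi_p(N,Z_N)}{\E[\varphi_p(N,Z_N)]}
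\ \xrightarrow[N\to+\infty]{L^1}\
M_\infty:=\frac{W^pe^{-aW}}{\E[W^pe^{-aW}]}.
\]
Consequently, \eqref{eq:limit} holds with the martingale
$M_n=\E[M_\infty|\F_n]$, which is given by
\begin{align}
M_n&=\frac1{w_p(0)}\sum_{\ell_1+\cdots+\ell_{Z_n}=p}\
\prod_{j=1}^{Z_n}w_{\ell_j}(n)\label{eq:M}\\
&=\frac{p!}{\mu^{pn}\phi^{(p)}(a)}\sum_{i=0}^pH_i(Z_n)\,\phi(a/\mu^n)^{Z_n-i}
\sum_{\substack{n_1+\cdots+n_i=p\\ n_1,\ldots,n_i\ge1}}\ \prod_{j=1}^i
\frac{\phi^{(n_j)}(a/\mu^n)}{n_j!}.\label{eq:G}
\end{align}
\end{theo}

For $p\ge1$ the term $i=0$ vanishes, and \eqref{eq:G} is the martingale
$\mu^{-pn}G_n^{(p)}(Z_n)$ of \cite[Theorem 4.2]{AD}.

\begin{proof}
We have
\begin{equation}\label{eq:cv}
\frac{\varphi_p(N,Z_N)}{\mu^{pN}}
=\frac{e^{-aW_N}}{p!}\prod_{i=0}^{p-1}\left(W_N-\frac i{\mu^N}\right)
\longrightarrow g_p(W)\quad\text{a.s.}
\end{equation}
Since $0\le H_p(k)\le k^p/p!$ for $k\in\N$, the left-hand side lies between 0
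and $g_p(W_N)$. This bound is at most a constant if $a>0$, and at most
$\E[W^p|\F_N]$ if $a=0$, by Jensen's inequality. In both cases it is uniformly
integrable, so \eqref{eq:cv} holds in $L^1$. Dividing by the expectations, we
obtain the convergence to $g_p(W)/w_p(0)=M_\infty$.

Formula \eqref{eq:M} is \eqref{eq:branching} combined with \eqref{eq:key}. To
get \eqref{eq:G}, substitute \eqref{eq:w} and sort the terms by the number $i$
of non-zero $\ell_j$, whose positions can be chosen in $H_i(Z_n)$ ways.
\end{proof}

\begin{rem}
Any polynomial of degree $p$ can replace $H_p$ in the weight. Indeed, it is a
linear combination of $H_0,\ldots,H_p$, and the proof shows that
$\E[\varphi_\ell(N,Z_N)]=O(\mu^{\ell N})=o(\mu^{pN})$ for $\ell<p$.
\end{rem}

\begin{rem}\label{rem:LlogL}
For $p\le1$, the $L\log L$ condition is assumed in \cite[Section 4.2]{AD}. It is
implicit in \cite[Theorem 4.2]{AD} for $p=1$: without it, $\phi\equiv1$ and
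\eqref{eq:G} reads $0/0$. The limit \eqref{eq:limit} still exists in that case,
with $M_n=Z_n/\mu^n$. Indeed, by the branching property, the ratio for $N=n+m$
equals $\E[\ind_{\Lambda_n}Z_nx_m^{Z_n-1}]/\E[Z_nx_m^{Z_n-1}]$, where
$x_m=\E[e^{-aW_m/\mu^n}]\to1$.
\end{rem}

\subsection{The law of the penalized tree}

Let $\Q$ be the probability measure with density $M_\infty$ with respect to
$\P$. Its density on $\F_n$ is $M_n$. We compare it with the following tree,
introduced in \cite[Definition 4.4]{AD}.

\begin{defi}\label{def:tree}
The random tree $\tau^{(p)}$ has types in $\{0,\ldots,p\}$, and its root has
type $p$. Nodes reproduce independently given their types. For $k\in\N$ and
$\ell_1+\cdots+\ell_k=\ell$, the probability that a node of type $\ell$ and
height $n$ has exactly $k$ children, of types $\ell_1,\ldots,\ell_k$ in this
order, is
\begin{equation}\label{eq:offspring}
\frac{q_k}{\mu^\ell}\,\frac{\ell!}{\phi^{(\ell)}(a/\mu^n)}
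\prod_{j=1}^k\frac{\phi^{(\ell_j)}(a/\mu^{n+1})}{\ell_j!}
\ =\ q_k\,\frac{\prod_{j=1}^kw_{\ell_j}(n+1)}{w_\ell(n)}.
\end{equation}
\end{defi}

The two sides agree by \eqref{eq:w}. These numbers add up to 1: by
\eqref{eq:key}, and by \eqref{eq:branching} at height 1,
\[
\sum_{k\ge0}q_k\sum_{\ell_1+\cdots+\ell_k=\ell}\ \prod_{j=1}^kw_{\ell_j}(n+1)
=\E\left[g_\ell\left(\frac{W^{(1)}+\cdots+W^{(Z_1)}}{\mu^{n+1}}\right)\right]
=w_\ell(n).
\]

\begin{theo}\label{thm:tree}
Under \eqref{eq:H}, the tree $\tau^{(p)}$ with its types erased has the law of
$\tau$ under $\Q$.
\end{theo}

\begin{proof}
Fix $n\in\N$ and $\bt\in\T^{(n)}$. Call a family of types $(\ell_u)_{u\in\bt}$
admissible if $\ell_\partial=p$ and $\ell_u=\sum_{j=1}^{k_u}\ell_{uj}$ whenever
$|u|<n$. No other family can occur in $\tau^{(p)}$. By \eqref{eq:offspring} and
\eqref{eq:GW}, the probability that $r_n(\tau^{(p)})$ equals $\bt$ and carries a
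given admissible family is
\begin{equation}\label{eq:telescope}
\prod_{u\in\bt,\ |u|<n}q_{k_u}
\frac{\prod_{j=1}^{k_u}w_{\ell_{uj}}(|u|+1)}{w_{\ell_u}(|u|)}
=\frac{\P(r_n(\tau)=\bt)}{w_p(0)}\prod_{u\in\bt,\ |u|=n}w_{\ell_u}(n).
\end{equation}
Indeed, each node other than the root appears once in a numerator, and each node
of height less than $n$ appears once in a denominator.

In an admissible family, the type of a node is the sum of the types of its
descendants at height $n$. Conversely, by this rule, any choice of types at
height $n$ with sum $p$ extends to an admissible family. Summing
\eqref{eq:telescope} over these choices and using \eqref{eq:M}, we find that
$r_n(\tau^{(p)})=\bt$ with probability
$\E[M_n\ind_{r_n(\tau)=\bt}]=\Q(r_n(\tau)=\bt)$.
\end{proof}

\begin{rem}
In \cite[Theorem 4.9]{AD}, the root may be placed at any height $n_0$. Once the
heights are shifted by $n_0$, the martingale and the offspring distributions
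used there are \eqref{eq:G} and \eqref{eq:offspring} with $a/\mu^{n_0}$ in place
of $a$. Theorem \ref{thm:tree} thus covers every $n_0$.
\end{rem}

This completes the proof of the main result. Formula \eqref{eq:telescope} also
shows that the $p$ spines are distinct.

\begin{prop}
Under \eqref{eq:H}, a.s.\ for all large $n$, the tree $\tau^{(p)}$ has exactly
$p$ nodes of non-zero type at height $n$.
\end{prop}

\begin{proof}
We may assume that $p\ge1$. The number of such nodes is non-decreasing in $n$
and at most $p$. By \eqref{eq:telescope}, it equals $p$ with probability
\[
\frac{\E\bigl[H_p(Z_n)\,w_1(n)^p\,w_0(n)^{Z_n-p}\bigr]}{w_p(0)}
\ge\bigl(\mu^nw_1(n)\bigr)^p\,\frac{\E[\varphi_p(n,Z_n)]}{\mu^{pn}\,w_p(0)},
\]
since $e^{-a/\mu^n}\le w_0(n)\le1$ by Jensen's inequality. On the right,
$\mu^nw_1(n)=\E[We^{-aW/\mu^n}]$ tends to 1, and so does the fraction because
\eqref{eq:cv} holds in $L^1$.
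\end{proof}

\section{The sub-critical case}\label{sec:sub}

For completeness, we recall the change of measure of \cite[Section 5]{AD}.
Suppose that $\mu<1$ and that some $\theta>1$ satisfies $f(\theta)=\theta$ and
$f'(\theta)<+\infty$. The offspring distribution $\bar q_k=\theta^{k-1}q_k$ has
generating function $\bar f(x)=f(\theta x)/\theta$, mean $\bar\mu=f'(\theta)>1$
and extinction probability $1/\theta$, and $\bar f'(1/\theta)=\mu$.

\begin{theo}
Let $p\in\N$.
\begin{itemize}
\item For the weight $H_p(x)s^x$ with $0<s<\theta$ (or $s=p=0$),
\eqref{eq:limit} holds with $M_n=1$ if $p=0$, and with $M_n=Z_n/\mu^n$ if
$p\ge1$.
\item Let $a\ge0$ and let $\bar q$ satisfy \eqref{eq:H}. For the weight
$H_p(x)\theta^xe^{-ax/\bar\mu^n}$, \eqref{eq:limit} holds with
$M_n=\theta^{Z_n-1}\bar M_n$, where $\bar M_n$ is \eqref{eq:G} computed for
$\bar q$. The penalized tree is that of Definition \ref{def:tree} for $\bar q$.
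\end{itemize}
\end{theo}

\begin{proof}
Since $\sum_{|u|<n}(k_u-1)=Z_n-1$, Formula \eqref{eq:GW} shows that the law
$\bar\P$ of the GW tree with offspring distribution $\bar q$ has density
$\theta^{Z_n-1}$ with respect to $\P$ on $\F_n$. So the ratio in
\eqref{eq:limit} for $\P$ and a weight $\varphi(N,x)$ equals the ratio for
$\bar\P$ and the weight $\theta^{-x}\varphi(N,x)$. Apply Theorems
\ref{thm:q0>0}, \ref{thm:martingale} and \ref{thm:tree} to $\bar q$, then
multiply the limiting martingale by $\theta^{Z_n-1}$ to return to $\P$.
\end{proof}

\section{Appendix: A lemma on the moments}

Both facts below are classical.

\begin{lem}\label{lem:moments}
Suppose that $q$ has a moment of order $p\in\N$. If $\mu>1$, then
$\E[W^p]<+\infty$. If $\mu=1$, then $\E[H_p(Z_n)]$ is a polynomial in $n$.
\end{lem}

\begin{proof}
Let $\xi_1,\xi_2,\ldots$ be i.i.d.\ with law $q$. For a polynomial $P$ of degree
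at most $p$ and $k\in\N$, set $TP(k)=\E[P(\xi_1+\cdots+\xi_k)]$. For $j\le p$,
expanding the power and grouping equal indices gives
\[
\E[(\xi_1+\cdots+\xi_k)^j]
=\sum_\pi k(k-1)\cdots(k-|\pi|+1)\prod_{B\in\pi}\E\bigl[\xi_1^{|B|}\bigr],
\]
where $\pi$ runs over the partitions of $\{1,\ldots,j\}$. This is a polynomial
in $k$ with leading term $\mu^jk^j$. So $T$ acts on the polynomials of degree at
most $p$ as a triangular matrix with diagonal $1,\mu,\ldots,\mu^p$, and the
Markov property gives $\E[P(Z_n)]=(T^nP)(1)$.

If $\mu>1$, the eigenvalues are distinct, so $\E[Z_n^p]=O(\mu^{pn})$ and Fatou's
lemma gives $\E[W^p]<+\infty$. If $\mu=1$, then $(T-I)^{p+1}=0$, and
$T^n=\sum_{j=0}^p\binom nj(T-I)^j$ is a polynomial in $n$.
\end{proof}

\end{document}
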